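\documentclass[11pt]{amsart}

\usepackage[T1]{fontenc}
\usepackage[utf8]{inputenc}
\usepackage{lmodern,amsmath,amssymb,amsthm,geometry,enumitem,hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\Lop}{\mathcal L}
\newcommand{\XT}{\mathfrak X_{\mathcal T}}
\newcommand{\XU}{\mathfrak X_{\mathcal U}}
\newcommand{\XI}{\mathfrak X_{\mathrm{ISP}}}
\newcommand{\eps}{\varepsilon}
\newcommand{\dens}{\operatorname{dens}}

\begin{document}

\title[The Lotz Property in WCG Spaces: A Short Proof]{The Lotz Property in Weakly Compactly Generated Spaces: A Short Proof}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Ara\'ujo, Azevedo, Bezerra and Barbosa proved that a nonseparable weakly
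compactly generated (WCG) Banach space never has the Lotz property, while some
separable hereditarily indecomposable spaces do have it. We give a simpler
proof. The examples are again subspaces of spaces of Argyros and Motakis, but
we write them down explicitly. One inequality for functions on the binary tree
replaces Rademacher type and the Maurey--Pisier--Szankowski theorem. A direct
use of hereditary indecomposability replaces the Calkin algebra and the
scalar-plus-strictly-singular theorem. The argument is the same over both
scalar fields, so it also gives a real Lotz space with no infinite-dimensional
reflexive subspace.
\end{abstract}

\maketitle

\tableofcontents

\section{Introduction}

Let $X$ be a real or complex Banach space and $\Lop(X)$ its algebra of bounded
operators. A \emph{$C_0$-semigroup} on $X$ is a map
$T\colon[0,\infty)\to\Lop(X)$ such that $T(0)=I$, $T(s+t)=T(s)T(t)$, and
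$T(t)x\to x$ as $t\downarrow0$ for each $x\in X$. If these conditions always
force $\|T(t)-I\|\to0$, then $X$ has the \emph{Lotz property}, or is a
\emph{Lotz space}. The name comes from Lotz's theorem \cite{Lotz} that
Grothendieck spaces with the Dunford--Pettis property, such as $\ell_\infty$,
behave in this way. Van Neerven \cite{vN} proved a converse for Banach lattices
with a quasi-interior point.

Can an infinite-dimensional weakly compactly generated (WCG) space be a Lotz
space? Ara\'ujo, Azevedo, Bezerra and Barbosa answered this question as follows
\cite[Theorem~1.1]{AABB}. We write HI for hereditarily indecomposable.

\begin{theorem}\label{thm:main}
\begin{enumerate}[label=\textup{(\roman*)}]
\item No nonseparable WCG Banach space has the Lotz property.
\item Some real infinite-dimensional Lotz space is separable, reflexive, HI
and WCG.
\item Some complex infinite-dimensional Lotz space is separable, HI and WCG,
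and contains no infinite-dimensional reflexive subspace.
\end{enumerate}
\end{theorem}

Their proof of (ii) and (iii) starts from spaces of Argyros and Motakis
\cite{AM14,AM16}. An $\ell_1$ spreading model excludes nontrivial type, so the
theorems of Maurey--Pisier \cite{MP} and Szankowski \cite{Sz} yield a subspace
without the compact approximation property (CAP). Every operator on that
subspace is scalar plus strictly singular. Together with the compactness of
products of strictly singular operators, this makes the noninvertible elements
of the Calkin algebra nilpotent. By Atkinson's theorem, powers of the resolvents
of an unbounded generator would then be compact, and would give the CAP.

We keep the ambient spaces and the use of powers of resolvents, both taken from
\cite{AABB}, and replace everything in between. First, the resolvent of an
unbounded generator on an HI space is strictly singular for an elementary
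reason. This gives a criterion that needs no description of $\Lop(X)$.

\begin{theorem}\label{thm:criterion}
Let $X$ be an HI space without the bounded compact approximation property. If
there is an integer $m\geq1$ such that $S^m$ is compact for every strictly
singular $S\in\Lop(X)$, then $X$ is a Lotz space.
\end{theorem}

Second, we use the $c_0$ spreading models of the ambient spaces in place of the
$\ell_1$ ones. A subspace without the CAP can then be defined by a formula and
checked in about a page, with no appeal to \cite{MP} or \cite{Sz}. The two steps
together give the next result, which contains \cite[Theorem~1.3]{AABB}. The
spaces in it are recalled in Theorem~\ref{thm:AM}.

\begin{theorem}\label{thm:saturation}
Let $E$ be one of the real or complex spaces $\XT$, $\XU$, or the real space
$\XI$. Then $E$ is not a Lotz space, but inside any infinite-dimensional closed
subspace of $E$ there is an infinite-dimensional closed subspace which is Lotz
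and fails the CAP.
\end{theorem}

Several ideas come from earlier work. Allexandrov, Kutzarova and Plichko
\cite{AKP} passed to a subspace of the Gowers--Maurey space \cite{GM} to obtain
a separable space with no Schauder decomposition. R\"abiger and Ricker \cite{RR}
studied semigroups on complex HI spaces and showed that $C_0$-groups on them
have bounded generators. Lemma~\ref{lem:HI} is a known fact going back to Weis
\cite{Weis}. The statement of Proposition~\ref{prop:subspace} is a special case
of Szankowski's theorem, and our proof is a variant of his. The normalized
traces are due to Enflo \cite{Enflo}; the binary tree, the partitions by digits
and the averaging over signs follow \cite{Sz} and \cite[Section~1.g]{LT2}. Our
change is to take the signed sums themselves as coordinates, which a $c_0$
spreading model permits. The norm estimates then reduce to counting the common
points of two supports.

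Section~\ref{sec:WCG} treats nonseparable WCG spaces, and
Section~\ref{sec:prelim} collects textbook facts. We prove
Theorem~\ref{thm:criterion} in Section~\ref{sec:criterion} and
Theorem~\ref{thm:saturation} in Section~\ref{sec:AM}.
Section~\ref{sec:final} deduces Theorem~\ref{thm:main}.

\section{WCG spaces and increasing projections}\label{sec:WCG}

A Banach space is \emph{WCG} when some weakly compact subset has dense linear
span. Separable spaces are WCG, since each contains a null sequence with dense
span.

The semigroup below is the diagonal semigroup used in \cite{AABB}. We write it
as an average of projections, so that its generator never has to be computed.

\begin{proposition}\label{prop:projections}
Let $Q_0,Q_1,\ldots\in\Lop(X)$ satisfy $Q_jQ_k=Q_{\min\{j,k\}}$ for all $j,k$,
$Q_n\neq I$ for all $n$, and $Q_nx\to x$ for all $x\in X$. Then $X$ is not a
Lotz space.
\end{proposition}

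\begin{proof}
By uniform boundedness, $M:=\sup_n\|Q_n\|<\infty$. Put $T(0)=I$ and
\[
T(t)=\sum_{n\geq0}p_n(t)Q_n,\qquad p_n(t)=e^{-nt}-e^{-(n+1)t}\qquad(t>0).
\]
The weights are positive and $\sum_{n\geq N}p_n(t)=e^{-Nt}$. Hence the sum of
$p_j(s)p_k(t)$ over $\min\{j,k\}\geq N$ is $e^{-N(s+t)}$, and the sum over
$\min\{j,k\}=N$ is $p_N(s+t)$. This gives $T(s)T(t)=T(s+t)$. For every $N$,
\[
\|T(t)x-x\|\leq(1-e^{-Nt})(M+1)\|x\|+\sup_{n\geq N}\|Q_nx-x\|,
\]
so $T$ is a $C_0$-semigroup. A unit vector $x\in\ker Q_N$ is annihilated by
$Q_0,\ldots,Q_N$, so $\|T(t)x\|\leq Me^{-Nt}$. Letting $N\to\infty$, we get
$\|T(t)-I\|\geq1$ for all $t>0$.
\end{proof}

We quote the classical structure theorem, which holds over either field.

\begin{theorem}[Amir--Lindenstrauss \cite{AL}]\label{thm:AL}
Let $X$ be a nonseparable WCG space and $\mu$ the first ordinal of cardinality
$\dens X$. There are norm-one projections $(P_\alpha)_{\omega\leq\alpha\leq\mu}$
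on $X$ with $P_\mu=I$, $P_\alpha P_\beta=P_{\min\{\alpha,\beta\}}$ and
$\dens P_\alpha X\leq|\alpha|$, such that $\alpha\mapsto P_\alpha x$ is
continuous from the order topology to the norm topology for each $x\in X$.
\end{theorem}

\begin{corollary}\label{cor:nonseparable}
A nonseparable WCG space is not a Lotz space.
\end{corollary}

\begin{proof}
The projections $P_\alpha$ with $\alpha<\mu$ differ from $I$ and converge
strongly to $I$. So we can choose $\alpha_0<\alpha_1<\cdots<\mu$ with the
$P_{\alpha_n}$ pairwise distinct. Let $\alpha=\sup_n\alpha_n$ and apply
Proposition~\ref{prop:projections} to $Q_n=P_{\alpha_n}+I-P_\alpha$.
\end{proof}

\section{Preliminaries}\label{sec:prelim}

\subsection{Generators and resolvents}
We need two facts from \cite[Chapter~1]{Pazy} about a $C_0$-semigroup $T$ with
generator $A$. First, $\|T(t)-I\|\to0$ as $t\downarrow0$ exactly when $A$ is
bounded on its domain $D(A)$. Second, for all large integers $k$ the map
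$kI-A\colon D(A)\to X$ is a bijection whose inverse $R_k$ belongs to $\Lop(X)$,
and
\begin{equation}\label{eq:Yosida}
kR_kx=\int_0^\infty e^{-u}\,T(u/k)x\,du\longrightarrow x
\qquad(k\to\infty,\ x\in X).
\end{equation}

\subsection{Approximation by compact operators}
The space $X$ has the \emph{CAP} if $I$ can be approximated by compact operators
uniformly on each compact subset of $X$. It has the \emph{bounded CAP} if this
can be done with a bounded family of compact operators. A strongly convergent
sequence of operators is bounded, and therefore converges uniformly on compact
sets. So $X$ has the bounded CAP, and hence the CAP, as soon as a sequence of
compact operators converges strongly to $I$.

\subsection{Strictly singular operators and HI spaces}
An operator $S$ is \emph{bounded below} on $Y$ if $\|Sy\|\geq c\|y\|$ for some
$c>0$ and all $y\in Y$. It is \emph{strictly singular} if it is bounded below on
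no infinite-dimensional closed subspace. An infinite-dimensional space is
\emph{HI} if it contains no two infinite-dimensional closed subspaces $Y,Z$ with
$Y\cap Z=\{0\}$ and $Y+Z$ closed. The next lemma is Kato's; see
\cite[Proposition~2.c.4]{LT1}.

\begin{lemma}\label{lem:Kato}
If $S\in\Lop(X)$ is bounded below on no closed subspace of finite codimension,
then for each $\eps>0$ there is an infinite-dimensional closed subspace $Z$ with
$\|S|_Z\|\leq\eps$.
\end{lemma}

Indeed, Mazur's selection procedure gives a normalized basic sequence
$(y_n)_{n\geq1}$ with basis constant at most $2$ and
$\|Sy_n\|\leq2^{-n-2}\eps$, and one takes its closed span.

\section{A criterion for the Lotz property in HI spaces}\label{sec:criterion}

\begin{lemma}\label{lem:HI}
Let $X$ be HI. If $S\in\Lop(X)$ is injective and not bounded below on $X$, then
$S$ is strictly singular.
\end{lemma}

\begin{proof}
If $S$ were bounded below on a closed subspace of finite codimension, its range
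would be closed. Being injective, $S$ would then be bounded below on $X$. So
Lemma~\ref{lem:Kato} applies. Suppose that $\|Sy\|\geq2\eps\|y\|$ on an
infinite-dimensional closed subspace $Y$, where $\eps>0$, and take $Z$ as in
that lemma. For $y\in Y$ and $z\in Z$,
\[
2\eps\|y\|\leq\|S\|\,\|y+z\|+\eps\|z\|\leq(\|S\|+\eps)\|y+z\|+\eps\|y\|.
\]
Thus $\eps\|y\|\leq(\|S\|+\eps)\|y+z\|$. It follows that $Y\cap Z=\{0\}$ and
$Y+Z$ is closed, which is impossible in an HI space.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:criterion}]
Suppose that $A$ is an unbounded generator on $X$. Each $R_k$ is injective. It
is not bounded below, because its inverse $kI-A$ is unbounded. By
Lemma~\ref{lem:HI} it is strictly singular, so $(kR_k)^m$ is compact. By
\eqref{eq:Yosida}, the sequence $(kR_k)$ is bounded and converges strongly to
$I$, so the same is true of its $m$th powers. Hence $X$ has the bounded CAP,
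contrary to the hypothesis.
\end{proof}

\section{The Argyros--Motakis spaces and an explicit subspace}\label{sec:AM}

\begin{theorem}[Argyros--Motakis]\label{thm:AM}
Over each scalar field there are HI spaces $\XT$ and $\XU$ with Schauder bases,
where $\mathcal T$ ranges over a nonempty class of well-founded trees, such that
$\XT$ is reflexive and $\XU$ has no infinite-dimensional reflexive subspace.
Every infinite-dimensional closed subspace $Y$ of one of these spaces has the
following properties.
\begin{enumerate}[label=\textup{(\alph*)}]
\item $Y$ admits a $c_0$ spreading model.
\item The product of two strictly singular operators on $Y$ is compact.
\end{enumerate}
The space $\XI$ is a real reflexive HI space with a Schauder basis for which the
same holds, with three factors in \textup{(b)}.
\end{theorem}

For $\XT$ and $\XU$, see items (i), (ii) and (v) of the two theorems in the
introduction of \cite{AM16}. Like \cite{AABB}, we rely on the statement at the
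end of that introduction for complex scalars. For $\XI$, see the same items of
the main theorem of \cite{AM14}. This last space is not needed for
Theorem~\ref{thm:main}.

We use (a) only in the following form. There are a normalized basic sequence
$(x_j)$ in $Y$ and a constant $C$ such that, for each $N$,
\begin{equation}\label{eq:c0}
\Big\|\sum_{j\in B}a_jx_j\Big\|\leq C\max_{j\in B}|a_j|
\qquad\text{if $|B|=N$ and $\min B$ is large enough.}
\end{equation}
Any sequence generating a $c_0$ spreading model satisfies such an estimate. It
is therefore weakly null, so we may pass to a basic subsequence and normalize.
We enlarge $C$ so that it also bounds the norms of the coordinate functionals of
$(x_j)$.

\begin{proposition}\label{prop:subspace}
A Banach space admitting a $c_0$ spreading model has an infinite-dimensional
closed subspace $X$ without the CAP.
\end{proposition}

\begin{proof}
\emph{Step 1: functions on the binary tree.}
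Let $V_n=\{0,1\}^n$ be the set of binary words of length $n\geq0$, and let
$V=\bigcup_nV_n$. We write $wb$ for the word $w$ followed by the digit $b$,
$\delta_v$ for the indicator function of $\{v\}$, and
$\langle f,g\rangle=\sum_{v\in V}f(v)g(v)$.

To each triple $\tau=(n,b,\sigma)$ with $n\geq0$, $b\in\{0,1\}$ and
$\sigma\in\{-1,1\}$, attach the residue
\[
r(\tau)=4n+2b+\tfrac12(\sigma+1)\pmod 8.
\]
Distinct triples whose first entries differ by at most $1$ have distinct
residues. Partition $V_n$ into \emph{$\tau$-cells}, putting two words in the
same cell when they differ only at positions congruent to $r(\tau)$ modulo $8$.
Each cell has at least $2^{\lfloor n/8\rfloor}$ words, so there are at most
$2^{n+1-n/8}$ cells. For a $\tau$-cell $L$ and signs $\eps\in\{-1,1\}^L$, define
\begin{equation}\label{eq:fg}
f_{\tau,L,\eps}=\sum_{w\in L}\eps_w(\delta_{wb}+\sigma\delta_w),
\qquad
g_{\tau,L,\eps}=\sum_{w\in L}\eps_w(\delta_{wb}-\sigma\delta_w).
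\end{equation}
Let $F_n$ consist of the $f_{\tau,L,\eps}$ for which $\tau$ has first entry $n$,
together with the $\delta_v$ for $v\in V_n$. Let $G_n$ consist of the
corresponding $g_{\tau,L,\eps}$. These are finite sets of $\{0,\pm1\}$-valued
functions supported in $V_n\cup V_{n+1}$. Put $F=\bigcup_nF_n$. We claim that
\begin{equation}\label{eq:key}
|\langle f,g\rangle|\leq2\qquad(f\in F,\ g\in G_n,\ n\geq0).
\end{equation}

This is clear for $f=\delta_v$. Otherwise, let $f$ and $g$ come from triples
$\tau'$ and $\tau$. If $\tau'=\tau$, then $\langle f,g\rangle=0$, because
\[
\langle\delta_{w'b}+\sigma\delta_{w'},\,\delta_{wb}-\sigma\delta_w\rangle=0
\qquad(w,w'\in V_n).
\]
If the first entries of $\tau'$ and $\tau$ differ by at least $2$, the supports
are disjoint. In the remaining case $r(\tau')\neq r(\tau)$. Two words of equal
length lying in both supports can differ only at a position congruent to both
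residues, so they coincide. The supports thus share at most one word of length
$n$ and one of length $n+1$. This proves \eqref{eq:key}.

\medskip
\emph{Step 2: the subspace.}
The sets $F_n$ are finite and pairwise disjoint. By \eqref{eq:c0}, we can label
a subsequence of $(x_j)$ as $(u_f)_{f\in F}$ so that
$\|\sum_{f\in F_n}a_fu_f\|\leq C\max_{f\in F_n}|a_f|$ for every $n$. Let $u_f^*$
be the coordinate functionals. For a finitely supported function $h$ on $V$, put
\[
Jh=\sum_{f\in F}\langle f,h\rangle u_f,
\qquad\text{and let}\qquad
z_v=J\delta_v,\qquad X=\overline{\operatorname{span}}\{z_v:v\in V\}.
\]
If $h$ is supported in $V_n\cup V_{n+1}$, only $F_{n-1}$, $F_n$ and $F_{n+1}$
contribute to $Jh$. With \eqref{eq:key}, this gives
\begin{equation}\label{eq:norms}
\|z_v\|\leq3C\quad(v\in V),\qquad\|Jg\|\leq6C\quad(g\in G_n).
\end{equation}
Let $z_v^*$ be the restriction of $u_{\delta_v}^*$ to $X$. Since
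$u_f^*(z_w)=f(w)$, the system $(z_v,z_v^*)$ is biorthogonal, and so $X$ is
infinite-dimensional. For the same reason,
\begin{equation}\label{eq:restriction}
u_f^*|_X=\sum_vf(v)z_v^*\qquad(f\in F).
\end{equation}

\medskip
\emph{Step 3: traces.}
For $U\in\Lop(X)$, let
\[
\beta_n(U)=2^{-n}\sum_{v\in V_n}z_v^*(Uz_v).
\]
Fix $\tau=(n,b,\sigma)$ and a $\tau$-cell $L$, and let $f,g$ be the two
functions in \eqref{eq:fg}. By \eqref{eq:restriction}, the average of
$u_f^*(UJg)$ over all $\eps\in\{-1,1\}^L$ is
\begin{equation}\label{eq:average}
\sum_{w\in L}(z_{wb}^*+\sigma z_w^*)\big(U(z_{wb}-\sigma z_w)\big).
\end{equation}
Add these expressions over all $L$, $b$ and $\sigma$. The mixed terms cancel in
the sum over $\sigma$, and what remains is
\[
2\sum_{w\in V_n}\sum_{b\in\{0,1\}}\big(z_{wb}^*(Uz_{wb})-z_w^*(Uz_w)\big)
=2^{n+2}\big(\beta_{n+1}(U)-\beta_n(U)\big).
\]
We have added at most $4\cdot2^{n+1-n/8}$ expressions \eqref{eq:average}, each
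of modulus at most $C\max_{g\in G_n}\|UJg\|$. Therefore
\begin{equation}\label{eq:difference}
|\beta_{n+1}(U)-\beta_n(U)|\leq2C\,2^{-n/8}\max_{g\in G_n}\|UJg\|.
\end{equation}

\medskip
\emph{Step 4: failure of the CAP.}
By \eqref{eq:norms}, the set
$H=\{0,z_\varnothing\}\cup\bigcup_n2^{-n/16}J(G_n)$ is a compact subset of $X$.
Summing \eqref{eq:difference}, we obtain for all $n$ and $U$
\[
|\beta_n(U)|\leq C'\sup_{x\in H}\|Ux\|,
\qquad C'=C+2C\sum_{k\geq0}2^{-k/16}.
\]
Now let $K\in\Lop(X)$ be compact. The functionals $z_v^*$ are uniformly bounded,
and they tend to $0$ on each $z_w$ as the length of $v$ grows. So they tend to
$0$ uniformly on the relatively compact set $\{Kz_w:w\in V\}$, which gives
$\beta_n(K)\to0$. Since $\beta_n(I)=1$, taking $U=I-K$ yields
$\sup_{x\in H}\|x-Kx\|\geq1/C'$. Hence $X$ fails the CAP.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:saturation}]
Proposition~\ref{prop:projections}, applied to the basis projections, shows that
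$E$ is not a Lotz space. Let $Y\subset E$ be closed and infinite-dimensional. By
Theorem~\ref{thm:AM}(a) and Proposition~\ref{prop:subspace}, $Y$ has an
infinite-dimensional closed subspace $X$ without the CAP. This subspace is HI,
and by Theorem~\ref{thm:AM}(b) the cube of each strictly singular operator on it
is compact. Theorem~\ref{thm:criterion} shows that $X$ is a Lotz space.
\end{proof}

\section{The WCG question and final remarks}\label{sec:final}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Part (i) is Corollary~\ref{cor:nonseparable}. For (ii) and (iii), use
Theorem~\ref{thm:saturation} to choose infinite-dimensional closed Lotz
subspaces of a real space $\XT$ and of the complex space $\XU$. Both subspaces
are HI and separable, hence WCG. The first is reflexive, and the second contains
no infinite-dimensional reflexive subspace.
\end{proof}

\begin{remark}[Real scalars]
Over the reals, \cite{AM16} states the scalar-plus-strictly-singular property
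for block subspaces only, and \cite{AABB} uses the complex versions of $\XT$ and
$\XU$ in order to have it on all subspaces. Lemma~\ref{lem:HI} makes this
property unnecessary. Thus (ii) and (iii) of Theorem~\ref{thm:main} each hold
over both fields.
\end{remark}

\begin{remark}[The Calkin criterion]
The proof of Theorem~\ref{thm:criterion} uses its hypotheses on operators only
to make $R_k^m$ compact. An injective operator that is not bounded below has
nonclosed range, so it is not invertible modulo the compact operators. Hence
$R_k^m$ is also compact whenever all noninvertible elements of the Calkin
algebra have $m$th power zero. This is the argument for
\cite[Theorem~1.2]{AABB}, which we did not need.
\end{remark}

\begin{remark}[What is quoted]
Apart from the textbook facts in Section~\ref{sec:prelim} and the selection of
basic subsequences, the proof rests on Theorems~\ref{thm:AL} and~\ref{thm:AM}.
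The original proof also depends on \cite{AL} and \cite{AM16}, and we do not
simplify the construction of the ambient HI spaces. A reader who prefers to
quote Szankowski's theorem, as \cite{AABB} does, can omit the proof of
Proposition~\ref{prop:subspace}. Parts (ii) and (iii) then need only the two
short proofs in Section~\ref{sec:criterion}.
\end{remark}

\end{document}
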